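\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage[british]{babel}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Gen}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}

\title{Boundary effect and coexistence for interacting birth-and-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\small
We consider the Markov chain on $\Z_+^2$ whose components increase at rates $F(x)G(y)$ and $F(y)G(x)$ and decrease at unit rate. For $F(x)=(x+1)^{\lambda_1}$ and $G(x)=(x+1)^{-\lambda_2}$ with $0<\lambda_1<\lambda_2$, Menshikov and Shcherbakov proved that the chain almost surely ends up in a strip along an axis. We show that, for positive exponents, this conclusion holds if and only if $\lambda_1\leq\lambda_2$ or $\lambda_1+\lambda_2>1$. In the remaining range both components grow with positive probability, and we find their asymptotics. For arbitrary monotone $F\uparrow\infty$ and $G\downarrow0$ we determine the width of the strip by a series test, and extend the test to any finite graph. We also complete the recurrence classification for power functions, and show that a condition for positive recurrence suggested by the same authors is not sufficient.
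}
\end{abstract}

\section{Introduction}

For a birth-and-death process on $\Z_+=\{0,1,\ldots\}$, recurrence, positive recurrence and explosion are decided by the convergence of explicit series. No general tests of this kind are known once two such processes interact. This paper concerns a model with interaction for which several exact tests can be given.

Let $F$ and $G$ be positive functions on $\Z_+$. The continuous time Markov chain (CTMC) $\xi(t)=(\xi_1(t),\xi_2(t))\in\Z_+^2$ moves from $(x,y)$ to $(x+1,y)$ and to $(x,y+1)$ at the respective rates
$$b_1=F(x)G(y),\qquad b_2=F(y)G(x),$$
and each positive component decreases by one at rate $1$. The interaction is cooperative when $G$ increases and competitive when $G$ decreases.

The model is due to Menshikov and Shcherbakov \cite{MS}. They gave sufficient conditions for positive recurrence and for transience, and discovered the following boundary effect \cite[Theorem 3]{MS}. Let $F(x)=(x+1)^{\lambda_1}$ and $G(x)=(x+1)^{-\lambda_2}$ with $0<\lambda_1<\lambda_2$. If $\lambda_1\leq1$, then almost surely one component tends to infinity, while the other eventually oscillates between $0$ and $\lfloor(1-\lambda_1)/\lambda_2\rfloor$. If $\lambda_1>1$, the chain explodes along a ray parallel to an axis.

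Our main results, Theorems~\ref{T3} and~\ref{T4}, address both restrictions in this statement. Theorem~\ref{T3} finds the width of the strip for arbitrary monotone $F\uparrow\infty$ and $G\downarrow0$. Theorem~\ref{T4} describes the trajectories for all $\lambda_1,\lambda_2>0$, including a new phase in which the components can grow together. Theorem~\ref{T5} extends the boundary effect to any number of components. Theorems~\ref{T1} and~\ref{T2} sharpen the recurrence classification of \cite{MS}.

For exponential $F$ and $G$ the chain is reversible, and it has been studied on finite graphs in \cite{SV15} and \cite{JSV}. Shcherbakov and Volkov \cite{SV19} found a boundary effect, with strips of width one or two, for linear birth processes that compete through their death rates. Popov, Shcherbakov and Volkov \cite{PSV} proved that in a linear competition process with many components only mutually non-interacting components survive. Theorem~\ref{T5} is analogous to their result, although the transition rates are different. If deaths are removed, the jump chain of our model becomes a P\'olya urn with feedback function $F/G$. In that urn one colour receives all but finitely many balls exactly when $\sum G/F<\infty$. This is Rubin's theorem (see \cite{Davis}, and \cite{GG} for a recent account), and it suggests the threshold $\lambda_1+\lambda_2=1$.

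As in \cite{MS}, most of our proofs use Lyapunov functions (see \cite{FMM}, \cite{MPW}). In particular, the function in Lemma~\ref{L2} develops the level-by-level construction of \cite{MS}. A Borel--Cantelli argument for oscillations inside a strip appears in \cite{SV19}. The main new difficulty is that for $\lambda_1>\lambda_2$ the smaller component need not drift towards zero, so one has to exclude escape along unstable curves. Problems of this type are usually treated by moment estimates (e.g., \cite{Pemantle}, \cite{SV19}). We use instead the fact that the measure $1/(F(x)F(y))$ is excessive away from the axes. This requires no regularity of the rates.

\section{Results}

The chain is considered up to its explosion time $\tau_{exp}\leq\infty$, and its initial state is arbitrary. We write $\P_z$ for the law of the chain started at $z$, and $\zeta(n)$ for the embedded discrete time chain. The generator is
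\begin{align*}
\Gen f(x,y)&=b_1\,(f(x+1,y)-f(x,y))+1_{\{x>0\}}(f(x-1,y)-f(x,y))\\
&\quad+b_2\,(f(x,y+1)-f(x,y))+1_{\{y>0\}}(f(x,y-1)-f(x,y)).
\end{align*}
Positive recurrence always refers to the CTMC. The letters $c$, $c'$ and $C$ denote positive constants.

We begin with recurrence and transience.

\begin{theorem}
\label{T1}
Let $F$ be non-increasing and $G$ be non-decreasing.
\begin{itemize}
\item[1)] If $F(x-1)F(x)G(x)^2\to0$, then $\xi(t)$ is recurrent.
\item[2)] If $F(x-1)F(x)G(x)^2\to\infty$, then $\xi(t)$ is transient.
\item[3)] If $F(x)^2G(x)G(x+1)\to0$, then $\xi(t)$ is positive recurrent.
\end{itemize}
\end{theorem}

\begin{rem}
{\rm For $F\downarrow0$ and $G\uparrow\infty$, Theorem 1 of \cite{MS} gives transience when $F(x)G(x)\to\infty$ and positive recurrence when $F(x-1)G(x)\to0$. These are special cases of Parts 2) and 3). Remark 3 of \cite{MS} raises the question of replacing the latter condition by $F(x)G(x)\to0$. This is impossible. For $F(x)=e^{-x^2}$ and $G(x)=e^{x^2}/(x+1)$, essentially the pair mentioned there, we have $F(x)G(x)\to0$, but $F(x-1)F(x)G(x)^2=e^{2x-1}/(x+1)^2$, so the chain is transient.}
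\end{rem}

\begin{theorem}
\label{T2}
Let $F(x)=(x+1)^\alpha$ and $G(x)=(x+1)^\beta$, where $\alpha,\beta\in\R$. Then $\xi(t)$ is
\begin{itemize}
\item[1)] positive recurrent if $\alpha<0$ and $\alpha+\beta<0$, or if $\alpha=0$ and $-1<\beta<0$;
\item[2)] null recurrent if $\alpha=-\beta$ and $0\leq\beta\leq1$, or if $\alpha=0$ and $\beta\leq-1$;
\item[3)] transient in all other cases.
\end{itemize}
\end{theorem}

\begin{rem}
{\rm The new content of Theorem~\ref{T2} lies on the half-lines $\{\alpha=-\beta<0\}$ and $\{\alpha=0,\ \beta<0\}$, which are not covered in \cite{MS}. Each contains a further phase transition.}
\end{rem}

In the remaining theorems the interaction is competitive:
\begin{equation}
\label{M}
\begin{gathered}
F\text{ is non-decreasing},\quad F(x)\to\infty,\\
G\text{ is non-increasing},\quad G(x)\to0,\quad G(0)=1.
\end{gathered}
\end{equation}
For two components the condition $G(0)=1$ is only a normalisation, since $(cF,G/c)$ and $(F,G)$ define the same chain. Put
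$$S_j=\sum_{x=0}^\infty\frac{G(x)^j}{F(x)},\qquad k=\inf\{j\in\Z_+:S_{j+1}<\infty\}\leq\infty.$$
The event of \emph{coexistence} is
$$\cC=\{\min(\xi_1(t),\xi_2(t))\to\infty\text{ as }t\uparrow\tau_{exp}\}.$$
For $k<\infty$, let $\cH_1$ be the event that $\xi_1(t)\to\infty$, that $\xi_2(t)\leq k$ for all large $t$, and that $\xi_2(t)$ takes each of the values $0,\ldots,k$ at arbitrarily large times. Define $\cH_2$ by exchanging the components.

\begin{theorem}
\label{T3}
Assume~\eqref{M}.
\begin{itemize}
\item[1)] Let $S_0=\infty$. Then $\xi(t)$ is non-explosive.

a) If $k<\infty$, then $\xi(t)$ is transient, $\P(\cH_1)>0$, $\P(\cH_2)>0$ and
$$\P(\cH_1)+\P(\cH_2)+\P(\cC)=1.$$

b) If $k=\infty$, then both components are almost surely unbounded, so that no strip absorbs the chain.
\item[2)] Let $S_0<\infty$. Then almost surely $\xi(t)$ explodes, and all but finitely many of its jumps are births in one and the same component.
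\item[3)] We have $\P(\cC)=0$ if
$$S_1<\infty\qquad\text{or}\qquad\sum_{n=1}^\infty\prod_{j=1}^n\frac1{F(j)G(j)}=\infty.$$
\end{itemize}
\end{theorem}

For power functions the condition in Part 3) is also necessary.

\begin{theorem}
\label{T4}
Let $F(x)=(x+1)^{\lambda_1}$ and $G(x)=(x+1)^{-\lambda_2}$, where $\lambda_1,\lambda_2>0$.
\begin{itemize}
\item[1)] If $\lambda_1\leq\lambda_2$ or $\lambda_1+\lambda_2>1$, then $\P(\cC)=0$.
\item[2)] If $\lambda_1>\lambda_2$ and $\lambda_1+\lambda_2\leq1$, then $0<\P(\cC)<1$. Almost surely on $\cC$,
\begin{equation}
\label{asymp}
\frac{\xi_1(t)}{(\varrho t)^{1/\varrho}}\to W,\qquad
\frac{\xi_2(t)}{(\varrho t)^{1/\varrho}}\to\frac1W,\qquad\text{where }\varrho=1-\lambda_1+\lambda_2.
\end{equation}
If $\lambda_1+\lambda_2<1$, then $W=1$. If $\lambda_1+\lambda_2=1$, then the law of $W$ given $\cC$ has a density on $(0,\infty)$.
\end{itemize}
\end{theorem}

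\begin{rem}
{\rm In Theorem~\ref{T4} we have $S_0=\infty$ exactly when $\lambda_1\leq1$, and then $k=\lfloor(1-\lambda_1)/\lambda_2\rfloor$. Thus Theorems~\ref{T3} and~\ref{T4} describe almost every trajectory for all $\lambda_1,\lambda_2>0$. The conclusion of \cite[Theorem 3]{MS} holds precisely in case 1) of Theorem~\ref{T4}. As an example beyond power functions, $F(x)=x+1$ and $G(x)=(\log(x+e))^{-a}$, $a>0$, give $k=\lfloor1/a\rfloor$.}
\end{rem}

Finally, take a finite simple graph with vertex set $V$ and at least one edge. Let $\xi(t)\in\Z_+^V$ be the CTMC in which the component $x_v$ increases at rate
$$F(x_v)\prod_{u\sim v}G(x_u)$$
and, if positive, decreases at rate $1$. A single edge gives the original model. Put $M(x)=\max_{u\sim v}\min(x_u,x_v)$ and $\cC=\{M(\xi(t))\to\infty\}$.

Let $I$ be an independent set of vertices that is maximal under inclusion, and let $J=V\setminus I$. Each $v\in J$ has $d_v\geq1$ neighbours in $I$. Write $\xi_J=(\xi_v,\,v\in J)$ and
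$$\|y\|=\sum_{v\in J}d_vy_v,\qquad y\in\Z_+^J.$$
Let $\cH_I$ be the event that $\xi_u(t)\to\infty$ for all $u\in I$, that $\|\xi_J(t)\|\leq k$ for all large $t$, and that $\xi_J(t)$ visits every $y$ with $\|y\|\leq k$ at arbitrarily large times.

\begin{theorem}
\label{T5}
Assume~\eqref{M}, $S_0=\infty$ and $k<\infty$. Then the chain on the graph is non-explosive, $\P(\cH_I)>0$ for every maximal independent set $I$, and
$$\sum_I\P(\cH_I)+\P(\cC)=1.$$
If also $\limsup_{x\to\infty}F(x)G(x)<1$, then $\P(\cC)=0$.
\end{theorem}

\begin{rem}
{\rm Some questions are not settled here. Our conditions for $\P(\cC)=0$ are shown to be necessary only for two components and power functions. For $k=\infty$, which under~\eqref{M} requires that $G$ is not bounded by any negative power, we do not decide whether the chain is always transient.}
\end{rem}

\section{Proofs}

The standard criteria that we use are stated in the Appendix.

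\subsection{Proof of Theorem~\ref{T1}}

Put $\phi(x)=F(x)G(x)$ and $\psi(x)=F(x-1)G(x)$, with $\psi(0)=\phi(0)$. By monotonicity,
$$\phi(x)\leq\min(\psi(x),\psi(x+1)).$$
If $x\geq y$, then $b_1\leq\phi(x)$. If $x>y$, then $b_2\geq\psi(x)$, with equality for $y=x-1$. The Lyapunov functions below are defined for $x\geq y$ and extended by symmetry.

\paragraph{{\it Proof of Part 1).}}
Here $\phi\psi\to0$, and hence $\phi\to0$. Let $a(x)=1/(3+3\psi(x))$ and $f(x,y)=x+a(x)1_{\{x=y\}}$. For $x>y$,
$$\Gen f(x,y)\leq\phi(x)-1+a(x-1)+\psi(x)a(x)\leq\phi(x)-1/3.$$
For $x\geq1$,
$$\Gen f(x,x)\leq2\phi(x)-2a(x)=2a(x)\big(3\phi(x)+3\phi(x)\psi(x)-1\big).$$
Both bounds are negative for large $x$, and Theorem~\ref{A}(a) applies.

\paragraph{{\it Proof of Part 2).}}
Here $\phi\psi\to\infty$, and hence $\psi\to\infty$. With $d=x-y$, let
$$f(x,y)=8^{-x}\left(1+\frac{32(2^d-1)}{\psi(x)}\right).$$
Let $d\geq1$. Since $b_1\leq\psi(x+1)$, the jump to the right contributes at most $8\cdot2^d$ to $8^x\Gen f$. Since $b_2\geq\psi(x)$, the jump up contributes at most $-16\cdot2^d$. Adding the two deaths, we get
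$$8^x\Gen f(x,y)\leq8-2^d\left(8-\frac{128}{\psi(x-1)}-\frac{32}{\psi(x)}\right),$$
which is negative for large $x$. On the diagonal, for large $x$,
$$8^x\Gen f(x,x)=2\phi(x)\left(\frac4{\psi(x+1)}-\frac78\right)+\frac{64}{\psi(x)}\leq-\phi(x)+\frac{64}{\psi(x)}\leq0.$$
As $f>0$ and $f(x,x)\to0$, Theorem~\ref{A}(b) applies.

\paragraph{{\it Proof of Part 3).}}
Here $\phi(x)\psi(x+1)\to0$, and hence $\phi\to0$. Let $w(x)=2+2\psi(x)$, so that $\phi(x)w(x+1)\to0$, and take $f(x,y)=\sum_{j=1}^xw(j)+1_{\{x=y\}}$. For $x>y$,
$$\Gen f(x,y)\leq\phi(x)w(x+1)-w(x)+1+\psi(x)\leq-1+o(1).$$
Also $\Gen f(x,x)\leq2\phi(x)w(x+1)-2$ for $x\geq1$. Theorem~\ref{A}(c) finishes the proof.

\subsection{Proof of Theorem~\ref{T2}}

\paragraph{{\it Non-critical cases.}}
For $\alpha>0>\beta$ transience follows from Theorem~\ref{T3}, whose proof does not use the present theorem. For $\alpha<0<\beta$ with $\alpha+\beta\neq0$, apply Theorem~\ref{T1}. If $\alpha,\beta\geq0$ are not both zero, then $b_1+b_2\to\infty$ as $x+y\to\infty$, and Theorem~\ref{A}(b) applies to $2^{-x-y}$. If $\alpha<0$ and $\beta\leq0$, then $b_1\leq F(x)$ and $b_2\leq F(y)$, and Theorem~\ref{A}(c) applies to $x^2+y^2$. If $\alpha=\beta=0$, the chain is the reflected simple random walk in the quadrant, which is null recurrent.

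\paragraph{{\it The case $\alpha=0$, $\beta<0$.}}
Both birth rates are at most $1$. The chain can therefore be coupled below the reflected simple random walk, and so it is recurrent.

Let $\beta>-1$. Put $\eps=(1-G(1))/2$ and $v(x,y)=x-\eps1_{\{y>0\}}$. For $x\geq1$ we have $\Gen v(x,0)=-\eps G(x)$, and $\Gen v(x,y)\leq G(1)-1+\eps=-\eps$ if $y\geq1$. The jumps of $v$ are at most $1$ in size and have total rate at most $4$. Hence
$$\Gen(v^2)(x,y)\leq-2\eps(x-1)G(x)+4,\qquad x\geq1.$$
So $\Gen(v^2)$ is bounded above on $\Z_+^2$ and tends to $-\infty$ as $x\to\infty$, uniformly in $y$. Theorem~\ref{A}(c) applies to $v(x,y)^2+v(y,x)^2$.

Let $\beta\leq-1$, and suppose that there is a stationary distribution $\pi$. Let $j_d>0$ be the stationary rate of jumps from $\{x-y=d\}$ to $\{x-y=d+1\}$. It equals the rate of the opposite jumps, and $\sum_dj_d\leq2$. At a state with $x-y=d\geq1$, the difference increases at rate at least $1$ and decreases at rate $1+G(x)\leq(d+2)/(d+1)$. Therefore
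$$j_d\geq\pi(x-y=d)\geq\frac{d+1}{d+2}\,j_{d-1}.$$
This gives $j_d\geq2j_0/(d+2)$, which contradicts summability.

\paragraph{{\it The case $\alpha=-\beta$, $0<\beta\leq1$.}}
Now $b_2=1/b_1=((x+1)/(y+1))^\beta$, so $b_1+b_2\geq2$. If $\pi$ were a stationary distribution, the balance of flows out of and into $\{x+y\leq n\}$ would give $2\pi(x+y=n)\leq2\pi(x+y=n+1)$ for every $n$. This is impossible, so it remains to prove recurrence.

Put $Q=x^2+y^2$, $\ell=\log Q$ and $\gamma=b_1+b_2+2$. Let $f=\log\ell$ for $Q\geq3$ and $f=0$ otherwise. By symmetry, assume $x\geq y$. Allowing a jump from $(x,0)$ to $(x,-1)$ only increases $\Gen f$, so we may compute with all four jumps. We have
$$f_x=\frac{2x}{Q\ell},\qquad f_{xx}=\frac{2(y^2-x^2)}{Q^2\ell}-\frac{4x^2}{Q^2\ell^2},$$
and the third derivatives are $O(Q^{-3/2}/\ell)$. Taylor's formula and $b_1b_2=1$ give
\begin{equation}
\label{crit}
Q\ell\,\Gen f\leq(1-b_1)B-\frac2\ell+C\gamma Q^{-1/2},
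\end{equation}
where $B=2yb_2-2x+(b_2+1)(x^2-y^2)/Q$. Since $B$ is increasing in $b_2$ and $b_2\leq(x+1)/(y+1)$,
$$B\leq\frac{x-y}{y+1}\cdot\frac{2(x+y)-(x-y)^2}{Q}.$$
If $y\geq x/2$, then $\gamma\leq5$ and $B\leq CQ^{-1/2}$. If $y<x/2$ and $x$ is large, then $1-b_1\geq c$ and $B\leq-c(x+1)/(y+1)\leq-c\gamma/4$. In both cases the right side of~\eqref{crit} is negative for large $Q$, and Theorem~\ref{A}(a) applies.

\paragraph{{\it The case $\alpha=-\beta$, $\beta>1$.}}
Use the coordinates $s=x+y+2$ and $d=x-y$, and assume $d\geq0$. Put $r=d/s$ and
$$w=\frac{b_2-1}{b_2+1}=\tanh(\beta\,\mathrm{artanh}\,r).$$
Then $w\geq r$, and $w/r\to\beta$ as $r\to0$. Off the axes the total jump rate is $\gamma=b_1+b_2+2$. Each jump changes both $s$ and $d$ by $\pm1$, and the mean changes are $(b_1+b_2-2)/\gamma=w^2$ and $(b_1-b_2)/\gamma=-w$.

Fix $1<\kappa<\beta$ and $0<\nu<\kappa-1$. Choose $r_0\in(0,1)$ such that $w(1-\kappa r^2)-\kappa r\geq cr$ on $[0,r_0]$. Let $\omega$ be a smooth even function such that $\omega(r)=1+\kappa r^2/2$ near $0$, $0\leq\omega'(r)\leq\kappa r$ for $r\geq0$, and $\omega'(r)=0$ for $r\geq r_0$. Define
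$$f=\big(s\,\omega(d/s)\big)^{-\nu}.$$
Near the axes $f$ is a multiple of $s^{-\nu}$, so for large $s$ we may again add the missing jump.

Expand $\Gen f/\gamma$ by Taylor's formula in $(s,d)$. The first order term is
$$-\nu(s\omega)^{-\nu-1}\big(w^2(\omega-r\omega')-w\omega'\big)\leq-cr^2s^{-\nu-1}.$$
For $r\leq r_0$ this follows from the choice of $r_0$, and for $r\geq r_0$ from $w\geq r$. On the diagonal $f_{ss}=\nu(\nu+1)s^{-\nu-2}$, $f_{dd}=-\nu\kappa s^{-\nu-2}$ and $f_{sd}=0$. As $f$ is smooth and homogeneous, the second order term is
$$s^{-\nu-2}\big(-\nu(\kappa-1-\nu)/2+O(r)\big),$$
and the remainder is $O(s^{-\nu-3})$. Thus
$$s^{\nu+2}\,\Gen f/\gamma\leq-csr^2-\nu(\kappa-1-\nu)/2+Cr+C/s.$$
Since $Cr-csr^2\leq C^2/(4cs)$, this is negative for large $s$. Theorem~\ref{A}(b) gives transience.

\subsection{Proof of Theorem~\ref{T3}}
\label{secT3}

\paragraph{{\it Proof of Part 1).}}
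We use the following construction, which works on any finite graph. Attach to each vertex $v$, independently, a Poisson process $\Pi_v$ of unit intensity on $[0,\infty)^2$ and a unit rate Poisson process of death marks. A point $(t,h)\in\Pi_v$ causes a birth at $v$ at time $t$ if $h$ does not exceed the current birth rate of $v$. A death mark decreases $\xi_v$ if it is positive.

Let $\bar\xi_v$ be the pure birth process with rates $F$, built from $\Pi_v$ and started at $\xi_v(0)$. By~\eqref{M}, $\xi_v\leq\bar\xi_v$. Hence there is no explosion when $S_0=\infty$. In that case the law of large numbers also shows that, almost surely, a component whose birth rate is eventually at least $2$ tends to infinity.

Part 1)a) is Theorem~\ref{T5} for a single edge. Part 1)b) follows from Lemma~\ref{L3} below: if all $S_j$ are infinite, a bounded component would have to visit every level. The proofs of Theorem~\ref{T5} and Lemma~\ref{L3} use only the construction just described.

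\paragraph{{\it Proof of Part 3).}}
Let $A_0=\{x\geq1,\,y\geq1\}$. For $A\subseteq A_0$, put
$$\cC_A=\cC\cap\{\zeta(n)\in A\text{ for all }n\geq0\}.$$
On $\cC$, and for $n\geq\xi_1(0)$, let $\eta_n$ be the value of the second component when the first one jumps from $n$ to $n+1$ for the first time. The next lemma is the key estimate both here and in Theorem~\ref{T4}. It is proved in Section~\ref{secL1}.

\begin{lemma}
\label{L1}
Assume~\eqref{M}. Let $A\subseteq A_0$, and let $\theta$ be a positive non-increasing function on $\Z_+$ such that
\begin{equation}
\label{theta}
b_1\left(\frac{\theta(x-1)}{\theta(x)}-1\right)\leq1-\frac{F(y)}{F(y+1)}\quad\text{for all }(x,y)\in A.
\end{equation}
Then for each $z=(z_1,z_2)\in A$ there is $C_z<\infty$ such that
$$\P_z(\cC_A,\ \eta_n=y)\leq C_z\,\theta(n)\frac{G(y)}{F(y)}\quad\text{for all }n\geq z_1,\ y\geq1.$$
In particular, this holds for $A=A_0$ and $\theta\equiv1$.
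\end{lemma}

On $\cC$ the chain stays in $A_0$ from some step on. By the Markov property it is therefore enough to show that $\P_z(\cC_{A_0})=0$ for all $z\in A_0$.

Let $S_1<\infty$. Since $\eta_n\to\infty$ on $\cC$, Fatou's lemma gives, for every $m\geq1$,
$$\P_z(\cC_{A_0})\leq\liminf_{n\to\infty}\P_z(\cC_{A_0},\ \eta_n\geq m)\leq C_z\sum_{y\geq m}\frac{G(y)}{F(y)}.$$
The right side tends to $0$ as $m\to\infty$.

Now let the second series in Part 3) diverge. The function
$$h(m)=\sum_{n=0}^{m-1}\prod_{j=1}^n\frac1{F(j)G(j)}$$
increases to infinity, and $F(m)G(m)(h(m+1)-h(m))=h(m)-h(m-1)$ for $m\geq1$. When $\min(x,y)=m\geq1$, the minimum increases at rate at most $F(m)G(m)$ and decreases at rate at least $1$. So $h(\min(\zeta_1(n),\zeta_2(n)))$, stopped on leaving $A_0$, is a non-negative supermartingale. It has a finite limit almost surely, whence $\P_z(\cC_{A_0})=0$.

\paragraph{{\it Proof of Part 2).}}
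Let $E$ be the event that all but finitely many jumps are births in the same component. From $(x,m)$, the probability that all jumps are to the right is at least
$$\prod_{i=0}^\infty\left(1+\frac{F(m)+2}{G(m)F(i)}\right)^{-1}.$$
This is positive because $S_0<\infty$, and it does not depend on $x$. Further, $S_1\leq S_0<\infty$, so by Part 3) the minimum of the components almost surely takes some value at infinitely many steps. Theorem~\ref{B} now gives $\P(E)=1$. On $E$ the mean holding times along the trajectory are summable, so the chain explodes.

\subsection{Proof of Theorem~\ref{T4}}

Part 1) is a special case of Part 3) of Theorem~\ref{T3}. Assume from now on that $\lambda_1>\lambda_2$ and $\lambda:=\lambda_1+\lambda_2\leq1$. By Theorem~\ref{T3}, the chain is non-explosive and $\P(\cC)<1$.

Write $X=x+1$ and $Y=y+1$. We use the same letters for $\xi_1(t)+1$ and $\xi_2(t)+1$. Define
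$$f=\frac1{b_1}+\frac1{b_2},\qquad\delta=\frac{\lambda_1-\lambda_2}{8},\qquad U=\{f<\delta\},$$
and let $\cU$ be the event that the chain eventually stays in $U$. In $U$ we have
$$\min(X,Y)\geq\min(X,Y)^{\lambda_1-\lambda_2}\geq\min(b_1,b_2)>1/\delta>8.$$
In particular, $\cU\subseteq\cC$ up to a null set.

\begin{prop}
\label{P1}
We have $\P_z(\cU)\geq1-f(z)/\delta$. Almost surely on $\cU$,
\begin{equation}
\label{int}
\int_0^\infty\left(\frac1X+\frac1Y+\frac{b_1}{X^2}+\frac{b_2}{Y^2}\right)dt<\infty.
\end{equation}
\end{prop}

\noindent{\it Proof of Proposition~\ref{P1}.}
Apply $\Gen$ to $1/b_2=X^{\lambda_2}Y^{-\lambda_1}$ at a point of $U$. By concavity and the weighted inequality of arithmetic and geometric means, the jump to the right contributes at most
$$\frac{\lambda_2b_1}{b_2X}=\lambda_2X^{\lambda-1}Y^{-\lambda}\leq\lambda_2\left(\frac{1-\lambda}X+\frac\lambda Y\right).$$
The jump up contributes
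$$\left(1-\frac1{Y+1}\right)^{\lambda_1}-1\leq-\frac{\lambda_1}{Y+1}\leq-\frac{\lambda_1-\delta}{Y}.$$
The jump down contributes at most $2\delta/Y$, and the contribution of the jump to the left is negative. Adding the symmetric bounds for $1/b_1$, we obtain
$$\Gen f\leq-(\lambda_1-\lambda_2-3\delta)\left(\frac1X+\frac1Y\right)\quad\text{in }U.$$
Also, in $U$,
$$\Gen\frac1X=-\frac{b_1}{X(X+1)}+\frac1{X(X-1)}\leq-\frac{b_1}{4X^2},$$
and similarly for $1/Y$.

Let $\sigma$ be the exit time from $U$. Then $f(\xi(t\wedge\sigma))$ is a non-negative supermartingale, so $\P_z(\sigma<\infty)\leq f(z)/\delta$. Dynkin's formula for $f+1/X+1/Y$ shows that the integral in~\eqref{int}, taken over $[0,\sigma)$, has finite mean. The Markov property at integer times then gives~\eqref{int} on $\cU$. Proposition~\ref{P1} is proved.

\medskip
Since $f(n,n)\to0$ and the chain is irreducible, it follows that $\P(\cC)>0$. Next we exclude escape through the region where the births and deaths of the smaller component have comparable rates.

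\begin{prop}
\label{P2}
$\P(\cC\setminus\cU)=0$.
\end{prop}

\noindent{\it Proof of Proposition~\ref{P2}.}
By Proposition~\ref{P1} and Theorem~\ref{B}, almost surely outside $\cU$ we eventually have $f>\delta/2$, and hence $\min(b_1,b_2)\leq K:=4/\delta$. This inequality fails at all distant points of the diagonal. So on $\cC\setminus\cU$ the chain eventually stays on one side of the diagonal. By symmetry and the Markov property, it suffices to find $m\geq1$ such that $\P_z(\cC_A)=0$ for all $z$ in
$$A=\{(x,y):x>y\geq m,\ b_2\leq K\}.$$

Take $\theta(x)=(x+1)^{-a}$ with $0<a\leq1$. On $A$ the right side of~\eqref{theta} is at least $\lambda_1/(2Y)$, and the left side is at most
$$\frac{2ab_1}X=\frac{2ab_2}Y\left(\frac YX\right)^{1-\lambda}\leq\frac{2aK}Y\left(\frac YX\right)^{1-\lambda}.$$
If $\lambda=1$, then~\eqref{theta} holds with $a=\lambda_1/(4K)$ and $m=1$. If $\lambda<1$, then it holds with $a=1$ and large $m$, because on $A$
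$$(Y/X)^{\lambda_2}=b_2Y^{\lambda_2-\lambda_1}\leq Km^{\lambda_2-\lambda_1}.$$
On $\cC_A$ we have $\eta_n<n$, so Lemma~\ref{L1} gives
$$\P_z(\cC_A)\leq C_z(n+1)^{-a}\sum_{y<n}(y+1)^{-\lambda}.$$
This is $O(n^{-a}\log n)$ if $\lambda=1$, and $O(n^{-\lambda})$ if $\lambda<1$. Letting $n\to\infty$ proves Proposition~\ref{P2}.

\medskip
We now prove~\eqref{asymp}. We have $\Gen\log X=b_1/X+O(b_1/X^2+1/X)$. The predictable quadratic variation of the martingale part of $\log X$ grows at rate $O(b_1/X^2+1/X)$. By Propositions~\ref{P1} and~\ref{P2}, almost surely on $\cC$ the process
$$\log X(t)-\int_0^t\frac{b_1}X\,ds$$
converges to a finite limit, and the same holds for $Y$. Hence on $\cC$ there are random absolutely continuous functions $u(t)\sim X(t)$ and $v(t)\sim Y(t)$ with
$$\frac{u'}u=X^{\lambda_1-1}Y^{-\lambda_2},\qquad\frac{v'}v=Y^{\lambda_1-1}X^{-\lambda_2}.$$

If $\lambda=1$, the right sides coincide, so $u/v$ is a positive constant, which we call $W^2$. If $\lambda<1$, then $(u^{1-\lambda})'$ and $(v^{1-\lambda})'$ are both asymptotic to $(1-\lambda)(uv)^{-\lambda_2}$. As $u,v\to\infty$, integration gives $u/v\to1$, and we set $W=1$. In either case $p=\sqrt{uv}$ satisfies $p'/p\sim p^{-\varrho}$. Thus $p^\varrho\sim\varrho t$, and~\eqref{asymp} follows.

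Finally, let $\lambda=1$. On $\cC$ we have $\eta_n/n\to W^{-2}$. By Fatou's lemma and Lemma~\ref{L1} with $\theta\equiv1$, for $0<r_1<r_2$,
$$\P_z(\cC_{A_0},\ r_1<W^{-2}<r_2)\leq C_z\lim_{n\to\infty}\sum_{r_1n<y<r_2n}\frac1{y+1}=C_z\log\frac{r_2}{r_1}.$$
So the law of $W$ on $\cC_{A_0}$ is absolutely continuous for every $z\in A_0$. By the Markov property the same is true on $\cC$. Theorem~\ref{T4} is proved.

\subsection{Proof of Theorem~\ref{T5}}

Non-explosion was shown in Section~\ref{secT3}. In the next two lemmas we assume~\eqref{M} and $S_0=\infty$, and $I$ is a maximal independent set. They are proved in Sections~\ref{secL2} and~\ref{secL3}.

\begin{lemma}
\label{L2}
Let $k<\infty$. There is $N$ with the following property. If $\xi_J(0)=0$ and $\xi_u(0)\geq N$ for all $u\in I$, then with probability at least $1/2$ we have $\|\xi_J(t)\|\leq k$ for all $t$, and $\xi_u(t)\to\infty$ for all $u\in I$.
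\end{lemma}

\begin{lemma}
\label{L3}
Let $y\in\Z_+^J$ satisfy $S_{\|y\|}=\infty$. Almost surely on the event that $\xi_J$ is bounded, $\xi_J(t)=y$ at arbitrarily large times.
\end{lemma}

Since $S_j=\infty$ for $j\leq k$, the lemmas give $\P_x(\cH_I)\geq1/2$ for the initial states $x$ described in Lemma~\ref{L2}. By irreducibility, $\P(\cH_I)>0$ for every initial state.

Fix $K\in\Z_+$ and a state $x$ with $M(x)\leq K$. The set $\{v:x_v>K\}$ is independent. Extend it to a maximal independent set $I$, and consider the following event.
\begin{itemize}
\item Each $v\in J$ has at least $K$ death marks in $[0,1]$, and $\Pi_v$ has no point in $[0,1]\times[0,F(K)]$.
\item Each $u\in I$ has no death mark in $[0,1]$, and $\Pi_u$ has at least $N$ points in $[0,1]\times[0,F(0)G(K)^{|V|}]$.
\end{itemize}
On this event $\xi_J(1)=0$ and $\xi_u(1)\geq N$ for all $u\in I$. Its probability is positive and depends only on $K$ and $I$. Therefore $\P_x(\bigcup_I\cH_I)$ is bounded away from zero on $\{M\leq K\}$. Outside $\cC$ the chain visits one of these sets at infinitely many steps. By Theorem~\ref{B}, $\bigcup_I\cH_I$ occurs almost surely outside $\cC$. The events $\cH_I$ and $\cC$ are pairwise disjoint, so their probabilities add up to $1$.

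Suppose that $\limsup F(x)G(x)<1$. For an edge $u\sim v$, the process $m=\min(\xi_u,\xi_v)$ increases at rate at most $F(m)G(m)$ and, when positive, decreases at rate at least $1$. It is thus dominated by a positive recurrent birth-and-death process. Hence the family $M(\xi(t))$, $t\geq0$, is tight, and $\P(\cC)=0$.

\subsection{Proof of Lemma~\ref{L1}}
\label{secL1}

Let $q(z,w)$ be the jump rates, let $\gamma=b_1+b_2+2$ be the total rate in $A$, and put
$$\mu(x,y)=\frac{\theta(x)}{F(x)F(y)}.$$
For $w=(x,y)\in A$, summing over the four neighbours of $w$ and using~\eqref{theta} gives
$$\sum_z\frac{\mu(z)q(z,w)}{\mu(w)}=b_1\frac{\theta(x-1)}{\theta(x)}+b_2+\frac{\theta(x+1)F(x)}{\theta(x)F(x+1)}+\frac{F(y)}{F(y+1)}\leq\gamma(w).$$
In other words, $\mu$ is excessive on $A$.

We now use classical time reversal (e.g., \cite{KSK}). Let $P$ be the transition matrix of $\zeta$ restricted to $A$, and let $\Gamma=\sum_{n\geq0}P^n$. We have $\Gamma(z,z)<\infty$, because the chain is irreducible and $A\neq\Z_+^2$. Put $\nu=\mu\gamma$. By the last display, the matrix $\widehat P(w,z)=\nu(z)P(z,w)/\nu(w)$ is substochastic on $A$. Its Green function therefore satisfies $\widehat\Gamma(w,z)\leq\widehat\Gamma(z,z)=\Gamma(z,z)$. Hence
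$$\Gamma(z,w)=\frac{\nu(w)}{\nu(z)}\,\widehat\Gamma(w,z)\leq C_z\nu(w),\qquad C_z=\frac{\Gamma(z,z)}{\nu(z)}.$$

For $w=(n,y)\in A$, the expected number of jumps from $w$ to $(n+1,y)$ up to the exit from $A$ is thus at most
$$C_z\,\mu(n,y)F(n)G(y)=C_z\,\theta(n)\frac{G(y)}{F(y)}.$$
The event $\cC_A\cap\{\eta_n=y\}$ requires at least one such jump, and it is empty if $(n,y)\notin A$. This proves Lemma~\ref{L1}.

\subsection{Proof of Lemma~\ref{L2}}
\label{secL2}

\paragraph{{\it A regular majorant of $G$.}}
Choose $\rho\in(0,1)$ with $|I|(\rho^{-k-1}-1)\leq1/4$, and put
$$g(n)=\max_{0\leq i\leq n}\rho^{n-i}G(i).$$
Then $G\leq g$, the function $g$ is non-increasing, $g(n)\to0$, and $g(n-1)\leq g(n)/\rho$. Since $F$ is non-decreasing,
$$\sum_{n}\frac{g(n)^{k+1}}{F(n)}\leq\sum_i\frac{G(i)^{k+1}}{F(i)}\sum_{n\geq i}\rho^{n-i}=\frac{S_{k+1}}{1-\rho}<\infty.$$
So $T(n)=\sum_{i\geq n}g(i)^{k+1}/F(i)$ is finite and positive, and tends to $0$.

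\paragraph{{\it The Lyapunov function.}}
Write a state as $((x_u)_{u\in I},y)$ with $y\in\Z_+^J$. Put
$$c_0=G(k)^{|V|},\qquad B=\max(1,4|V|F(k)),\qquad\eps=\eps(x)=B\max_{u\in I}g(x_u).$$
Choose $N_0$ with $c_0F(N_0)\geq4$ and $Bg(N_0)\leq1/2$, and let
$$D=\{\|y\|\leq k,\ x_u>N_0\text{ for all }u\in I\}.$$
In $D$ we have $\eps\leq1/2$. There the birth rate at $u\in I$ is at least $c_0F(x_u)$, and the birth rate at $v\in J$ is at most $F(k)(\eps/B)^{d_v}\leq\eps^{d_v}/(4|V|)$. Define $f=f_1+f_2$, where
$$f_1=\frac{B^{k+1}}{c_0}\sum_{u\in I}T(x_u),\qquad
f_2=\begin{cases}0,&y=0,\\ \eps^{k+1-\|y\|},&1\leq\|y\|\leq k,\\ 1,&\|y\|>k.\end{cases}$$

We check that $\Gen f\leq0$ in $D$. First,
$$\Gen T(x_u)\leq-c_0g(x_u)^{k+1}+\frac{2g(x_u)^{k+1}}{F(N_0)}\leq-\frac{c_0}2g(x_u)^{k+1},$$
so $\Gen f_1\leq-\eps^{k+1}/2$.

Next, let $j=\|y\|$. After a birth at $v\in J$ the value of $f_2$ is $\eps^{\max(k+1-j-d_v,\,0)}$. Hence the births in $J$ together contribute at most $\eps^{k+1-j}/4$ to $\Gen f_2$. If $j=0$, no other jump changes $f_2$, and so $\Gen f\leq0$.

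If $j\geq1$, the contribution just estimated is at most $f_2/4$. Births in $I$ do not increase $f_2$. Deaths in $I$ contribute at most $|I|(\rho^{-k}-1)f_2\leq f_2/4$. Deaths in $J$ have total rate at least $1$, and each reduces $f_2$ by at least a half. Thus $\Gen f_2\leq0$, and again $\Gen f\leq0$.

\paragraph{{\it Conclusion.}}
The process $f(\xi(t))$, stopped on leaving $D$, is a non-negative supermartingale. At the exit time it is at least $\min(1,B^{k+1}T(N_0)/c_0)$. For the initial states in the lemma it starts at a value at most $B^{k+1}|I|T(N)/c_0$, which tends to $0$ as $N\to\infty$. So for large $N$ the chain never leaves $D$ with probability at least $1/2$. On that event all birth rates in $I$ remain at least $4$, and these components tend to infinity. This proves Lemma~\ref{L2}.

\subsection{Proof of Lemma~\ref{L3}}
\label{secL3}

Let $j=\|y\|$ and $Z(t)=\max_{u\in I}\bar\xi_u(t)$. The process $Z$ is independent of the Poisson processes attached to $J$. It increases to infinity by unit jumps, at rate at most $|I|F(Z)$. Thus the process
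$$\sum_{i<Z(t)}\frac{G(i)^j}{F(i)}$$
increases to $S_j=\infty$, and its compensator is at most $|I|\int_0^tG(Z(s))^jds$. An increasing process is almost surely bounded on the event that its compensator is bounded. So this integral diverges almost surely. With $a_n=G(Z(n+1))$, monotonicity gives
\begin{equation}
\label{div}
\sum_na_n^j=\infty\quad\text{almost surely}.
\end{equation}

Fix an integer $K\geq\max_vy_v$ and put $c_1=F(0)G(K)^{|V|}$. Let $E_n$ be the event that, for every $v\in J$,
\begin{itemize}
\item $v$ has at least $K$ death marks in $(n,n+\frac12]$ and none in $(n+\frac12,n+1]$;
\item $\Pi_v$ has exactly $y_v$ points in $(n,n+1]\times[0,F(K)]$, and all of them lie in $(n+\frac12,n+1]\times[0,c_1a_n^{d_v}]$.
\end{itemize}
Given $Z$, the events $E_n$ are independent and have probabilities $c\,a_n^j$, where $c>0$ does not depend on $n$. By~\eqref{div} and the second Borel--Cantelli lemma, infinitely many of them occur almost surely.

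Suppose that $\xi_v(t)\leq K$ for all $t$ and all $v\in J$. During $(n,n+1]$ the birth rate at $v\in J$ then lies between $c_1a_n^{d_v}$ and $F(K)$. So $E_n$ implies $\xi_J(n+\frac12)=0$ and $\xi_J(n+1)=y$. Taking the union over $K$ proves Lemma~\ref{L3}.

\section*{Appendix}

Both statements below concern an irreducible CTMC on a countable set, with finitely many possible jumps from each state, generator $\Gen$ and embedded chain $\zeta(n)$. Parts (a) and (b) of Theorem~\ref{A} are Theorems 2.2.1 and 2.2.2 of \cite{FMM} applied to $\zeta(n)$. Part (c) is Foster's criterion in continuous time (see \cite{MP} or \cite[Chapter 7]{MPW}). Theorem~\ref{B} is L\'evy's zero-one law combined with the Markov property.

\begin{theorem}
\label{A}
Let $f\geq0$, and suppose that $\Gen f\leq0$ outside a finite non-empty set $A$.
\begin{itemize}
\item[(a)] If $f\to\infty$, then the chain is recurrent.
\item[(b)] If $f(z)<\min_Af$ for some state $z$, then the chain is transient.
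\item[(c)] If $f\to\infty$ and $\Gen f\leq-\eps$ outside $A$ for some $\eps>0$, then the chain is positive recurrent.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{B}
Let $E$ be an event determined by $(\zeta(n),\,n\geq0)$ and invariant under the time shift. Then $\P_{\zeta(n)}(E)\to1_E$ almost surely. In particular, if $\inf_{z\in A}\P_z(E)>0$ for a set of states $A$, then $E$ occurs almost surely on the event that $\zeta(n)\in A$ for infinitely many $n$.
\end{theorem}

\end{document}
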